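\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbK}{\mathbb K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\id}{id}

\title{From ultrapowers back to reduced powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah proved that, under the Continuum Hypothesis, an ultrafilter $\cU$ on $\bbN$ is a P-point if and only if the quotient map from the reduced power $B^\infty$ onto the ultrapower $B^\cU$ has a right inverse for every separable metric structure $B$ in a separable language. We give a short proof in which the only model theory used is \L o\'s's Theorem. The same lemma yields his transfer principle between $B^\infty$ and $B^\cU$, in ZFC and for all nonprincipal ultrafilters. We also observe that the corollary of this principle on realizing morphisms needs either the Continuum Hypothesis or a mild assumption on the functor.
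\end{abstract}

\maketitle

A sequence in a structure $B$ can be read in two ways. Modulo finite sets it is an element of the reduced power $B^\infty$, and modulo a nonprincipal ultrafilter $\cU$ it is an element of the ultrapower $B^\cU$ (see \S\ref{S.Reduced}).\footnote{All ultrafilters in this note are nonprincipal ultrafilters on $\bbN$.} Each reading has its advantage. The ultrapower obeys \L o\'s's Theorem. The reduced power admits reindexing, which is how one returns from $B^\infty$ to $B$ in the classification of \cstar-algebras (\cite[Theorem~4.3]{Gabe}). The quotient map $\pi_\cU\colon B^\infty\to B^\cU$ carries information in one direction. Prompted by a question of Schafhauser and Tikuisis, Farah showed in \cite{Fa} that it can also be carried in the other. Our purpose is to give a direct proof of his results.

The central one is the following (\cite[Theorems~B and~C]{Fa}).\footnote{References to \cite{Fa} follow the arXiv version.} A \emph{right inverse} of $\pi_\cU$ is a homomorphism $\Theta\colon B^\cU\to B^\infty$ with $\pi_\cU\circ\Theta=\id$.

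\begin{thm}\label{T.split}
Assume the Continuum Hypothesis. The following are equivalent for an ultrafilter $\cU$.
\begin{enumerate}
\item\label{1.split} $\cU$ is a P-point.
\item\label{2.split} For every separable metric structure $B$ in a separable language, $\pi_\cU$ has a right inverse which is an embedding and is the identity on $B$.
\item\label{3.split} For every countable structure $B$ in a countable language, $\pi_\cU$ has a right inverse.
\end{enumerate}
In particular, ultrafilters with these properties exist.
\end{thm}

The P-point can be dispensed with if $\pi_\cU$ may be replaced by another map (\cite[Theorem~D]{Fa}).

\begin{thm}\label{T.transfer}
Assume the Continuum Hypothesis. For every ultrafilter $\cU$ and every separable metric structure $B$ in a separable language there are a surjective homomorphism $\Phi\colon B^\infty\to B^\cU$ and an embedding $\Theta\colon B^\cU\to B^\infty$, both equal to the identity on $B$, such that $\Phi\circ\Theta=\id$.
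\end{thm}

Behind Theorem~\ref{T.transfer} stands the transfer principle of \cite[\S 5]{Fa}, which provides such maps between separable substructures in ZFC alone. It is stated and proved below as Theorem~\ref{T.ZFC}.

The intended application concerns a functor $F$ on a category $\bbK$ of structures in a separable language, with the homomorphisms as arrows. Fix separable $A$ and $B$ in $\bbK$ and a morphism $\alpha\colon F(A)\to F(B)$, and suppose that $B^\infty$ and $B^\cU$ belong to $\bbK$. Given an extension $\iota\colon B\to C$ in $\bbK$, one says that $\alpha$ is \emph{realized in $C$} if $F(\Psi)=F(\iota)\circ\alpha$ for some $\Psi\colon A\to C$. We shall call $F$ \emph{separably determined} (for $A$ and $B^\cU$) if the following two conditions hold.
\begin{itemize}
\item Every separable subset of $B^\cU$ lies in a separable substructure that belongs to $\bbK$.
\item If $D$ is such a substructure and two morphisms $F(A)\to F(D)$ become equal in $F(B^\cU)$, then they become equal in $F(D')$ for some separable $D'\in\bbK$ with $D\subseteq D'\subseteq B^\cU$.\footnote{Both conditions hold if $\bbK$ is axiomatizable, $F$ is group-valued and preserves inductive limits, and $F(A)$ is countable. The functors $K_0$ and $K_1$ on \cstar-algebras are examples.}
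\end{itemize}

\begin{thm}\label{T.functor}
In this setting, consider the following statements.
\begin{enumerate}
\item\label{1.functor} $\alpha$ is realized in some separable $D\in\bbK$ with $B\subseteq D\subseteq B^\cU$.
\item\label{2.functor} $\alpha$ is realized in $B^\infty$.
\item\label{3.functor} $\alpha$ is realized in $B^\cU$.
\end{enumerate}
For every $F$ we have \eqref{1.functor} $\Rightarrow$ \eqref{2.functor} $\Rightarrow$ \eqref{3.functor}. If the Continuum Hypothesis holds, or if $F$ is separably determined, then \eqref{2.functor} and \eqref{3.functor} are equivalent.
\end{thm}

In \cite[Theorem~A]{Fa} the equivalence of \eqref{2.functor} and \eqref{3.functor} is asserted with neither assumption. We do not prove it in that form, because in that form it is independent of ZFC (Example~\ref{Ex.functor}). The argument in \cite{Fa} applies $F$ to a map defined only on a separable substructure of $B^\cU$, and what it establishes is \eqref{1.functor}~$\Rightarrow$~\eqref{2.functor}.

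The proof of Theorem~\ref{T.split} in \cite{Fa}, the only one we know of, goes through the first-order theory of the triple $(B^\infty,B^\cU,\pi_\cU)$. It uses a Feferman--Vaught theorem for such triples, quantifier elimination for atomless Boolean algebras with an ultrafilter, an elementary submodel built from $B$-valued functions on the Cantor space, countable saturation of the triple, and uniqueness of saturated models. None of these is needed here, and no quantifier is ever evaluated in $B^\infty$. We choose representing sequences for the elements of $B^\cU$, one at a time, so that the ultralimit in \L o\'s's Theorem becomes an ordinary limit. If $\cU$ is a P-point, then any representative of the next element behaves correctly on some $X\in\cU$. Outside $X$ we are free to change it, and the earlier choices guarantee that suitable values exist.

Choosing witnesses coordinate by coordinate is an old idea. Tennenbaum used it to embed countable models of arithmetic into reduced powers (see \cite[\S 2]{KS1}). Kennedy and Shelah extended it to discrete structures of cardinality $\aleph_1$, carrying existential formulas through the recursion as we do (\cite[\S 3]{KS1}, \cite[Theorem~2]{KS2}). Operator algebraists will recognize a relative of Kirchberg's $\e$-test (\cite[Lemma~A.1]{Ki}). What we add is that the witnesses can be prescribed on a set on which they already work, and this is what ties the embedding to $\pi_\cU$. The easy implication \eqref{3.split} $\Rightarrow$ \eqref{1.split} of Theorem~\ref{T.split} is proved by a variant of Farah's own argument.

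Notation is fixed in \S\ref{S.Prelim}. The extension lemma is in \S\ref{S.Conv}, the theorems are deduced in \S\ref{S.Proofs}, and \S\ref{S.Concluding} contains a few remarks.

\section{Preliminaries}\label{S.Prelim}

We use the logic of metric structures as in \cite{BBHU}. Formulas are thus real-valued, bounded, and uniformly continuous. A discrete structure is given the $\{0,1\}$-metric, with $0$ standing for `true'. There may be countably many sorts, which we suppress. A \emph{homomorphism} commutes with the function symbols and does not increase the values of the predicates, the metric included. An \emph{embedding} preserves these values. Substructures need not be closed.

Throughout, $B$ is a separable structure in a separable language. The latter assumption, satisfied by every countable language, is used in the following form: the formulas in any countable set of variables have a countable subset that is dense with respect to the uniform norm on $B$.

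\subsection{Reduced powers}\label{S.Reduced}
The structures $B^\infty$ and $B^\cU$ are the quotients of $B^\bbN$ in which function symbols act coordinatewise, and the metric and the predicates are evaluated by $\limsup_n$ and by $\lim_{n\to\cU}$, respectively. Both are complete and have cardinality at most $2^{\aleph_0}$. Separable subsets of $B^\infty\times B^\cU$ generate separable substructures.\footnote{The uniform distance between terms $s$ and $t$ on $B$ equals the uniform distance between the formulas $d(s,y)$ and $d(t,y)$. Hence the terms are separable for this distance, which dominates the corresponding distances on $B^\infty$ and $B^\cU$.}

We write $(c_n)$ for a representing sequence of $c\in B^\infty$. The entries of a tuple $\bar c$ are denoted $c(i)$, and $\bar c_n$ is the tuple of their $n$-th coordinates. Constant sequences identify $B$ with a substructure of both $B^\infty$ and $B^\cU$, and we let
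\[
\Delta=\{(b,b):b\in B\}\subseteq B^\infty\times B^\cU.
\]

\subsection{\L o\'s's Theorem and saturation}
By \L o\'s's Theorem (\cite[\S 5]{BBHU}), every formula $\varphi$ and every tuple $\bar c$ in $B^\infty$ satisfy
\[
\varphi^{B^\cU}(\pi_\cU(\bar c))=\lim_{n\to\cU}\varphi^B(\bar c_n).
\]
In particular, the uniform norm of a formula is the same on $B$ and on $B^\cU$.

Once, and not in the proof of Theorem~\ref{T.split}, we use the countable saturation of ultrapowers (\cite[\S 7]{BBHU}). It says that countably many conditions $\varphi_k(\bar p,y)=r_k$ with parameters $\bar p$ in $B^\cU$ have a common solution in $B^\cU$, provided that any finitely many of them can be satisfied up to any $\e>0$.

\subsection{P-points}\label{S.P}
For $X\subseteq\bbN$ we write $\lim_{n\in X}t_n=t$ if for every $\e>0$ only finitely many $n\in X$ satisfy $|t_n-t|\geq\e$. This holds vacuously when $X$ is finite.

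An ultrafilter $\cU$ is a \emph{P-point} if, whenever $X_k\in\cU$ for $k\in\bbN$, some $X\in\cU$ is included in each $X_k$ up to a finite set. Taking $X_k=\{n:|t_n|<2^{-k}\}$, we see that for a P-point $\lim_{n\to\cU}t_n=0$ implies $\lim_{n\in X}t_n=0$ for some $X\in\cU$. P-points exist under the Continuum Hypothesis (\cite{Ru}).

\section{Convergence and the extension lemma}\label{S.Conv}

Partial maps between $B^\infty$ and $B^\cU$ will be handled through their graphs.

\begin{definition}
A set $G\subseteq B^\infty\times B^\cU$ \emph{converges on} $X\subseteq\bbN$ if
\[
\lim_{n\in X}\varphi^B(\bar c_n)=\varphi^{B^\cU}(\bar p)
\]
for every formula $\varphi$ and all finite tuples $\bar c$ and $\bar p$ such that $(c(i),p(i))\in G$ for all $i$.
\end{definition}

Since formulas are uniformly continuous, this does not depend on the representing sequences, and it passes from $G$ to the closure of $G$. Since terms can be substituted into formulas, it passes to the substructure generated by $G$. It also passes to unions of chains. The diagonal $\Delta$ converges on $\bbN$ by \L o\'s's Theorem.

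\begin{lemma}\label{L.graph}
If $G$ converges on an infinite set $X$, then $G$ is the graph of a partial function from $B^\infty$ to $B^\cU$ that does not increase the values of atomic formulas. If $X=\bbN$, this function preserves them.
\end{lemma}

\begin{proof}
For an atomic $\varphi$ and $\bar c$, $\bar p$ as in the definition,
\[
\varphi^{B^\cU}(\bar p)=\lim_{n\in X}\varphi^B(\bar c_n)\leq\limsup_n\varphi^B(\bar c_n)=\varphi^{B^\infty}(\bar c),
\]
with equality if $X=\bbN$. The case of $d(x,y)$ shows that $G$ is a function.
\end{proof}

For a separable $G$, convergence is tested by a single sequence of reals. Given a countable tuple $\bar p$ in $B^\cU$, fix a dense sequence $(\varphi_k)_{k\geq1}$ of formulas in the corresponding variables $\bar x$. The \emph{test function} of $\bar p$ is defined on tuples in $B$ by
\[
\delta(\bar x)=\sum_{k\geq1}2^{-k}\min\bigl(1,|\varphi_k(\bar x)-\varphi_k^{B^\cU}(\bar p)|\bigr).
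\]
Its $m$-th partial sum $\delta_m$ is a nonnegative formula, and
\begin{equation}\label{Eq.partial}
\delta_m^{B^\cU}(\bar p)=0,\qquad \delta_m^B\leq\delta\leq\delta_m^B+2^{-m}.
\end{equation}
Now $\delta(\bar c_n)$ tends to $0$ on $X$ exactly when $\varphi_k^B(\bar c_n)$ tends to $\varphi_k^{B^\cU}(\bar p)$ on $X$ for every $k$. Therefore, if the pairs $(c(i),p(i))$ form a dense subset of $G$,
\begin{equation}\label{Eq.test}
G\text{ converges on }X\quad\Longleftrightarrow\quad\lim_{n\in X}\delta(\bar c_n)=0.
\end{equation}

\begin{lemma}\label{L.P}
If $\cU$ is a P-point, then every separable subset $G$ of the graph of $\pi_\cU$ converges on some $X\in\cU$.
\end{lemma}

\begin{proof}
Take $\bar c$, $\bar p$, and $\delta$ as in \eqref{Eq.test}. Since $\bar p=\pi_\cU(\bar c)$, \L o\'s's Theorem and \eqref{Eq.partial} give $\lim_{n\to\cU}\delta(\bar c_n)=0$. Apply \S\ref{S.P} and \eqref{Eq.test}.
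\end{proof}

The next lemma holds for every $\cU$. Its case $X=\emptyset$ says that any $q$ can be added to the range of $G$, and is a form of the familiar fact that restriction maps between type spaces are open.

\begin{lemma}[Extension]\label{L.ext}
Suppose that a separable set $G$ converges on $Y$, and that $G\cup\{(b,q)\}$ converges on $X\subseteq Y$. Then there is $b'\in B^\infty$ such that $b'_n=b_n$ for all $n\in X$ and $G\cup\{(b',q)\}$ converges on $Y$.
\end{lemma}

\begin{proof}
Let the pairs $(c(i),p(i))$ form a countable dense subset of $G$, and let $\delta(\bar x,y)$ be the test function of $(\bar p,q)$. Put
\[
t_n=\inf_{y\in B}\delta(\bar c_n,y).
\]
For each $m$ the formula $\inf_y\delta_m(\bar x,y)$ vanishes at $\bar p$, as witnessed by $q$. Since $G$ converges on $Y$, its value at $\bar c_n$ tends to $0$ on $Y$. By \eqref{Eq.partial} this value is within $2^{-m}$ of $t_n$. As $m$ was arbitrary, $\lim_{n\in Y}t_n=0$.

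For $n\in X$ let $b'_n=b_n$, and for $n\notin X$ choose $b'_n\in B$ such that $\delta(\bar c_n,b'_n)<t_n+2^{-n}$. Then $\delta(\bar c_n,b'_n)$ tends to $0$ on $X$ by the assumption and \eqref{Eq.test}, and on $Y\setminus X$ by the choice of $b'_n$. It therefore tends to $0$ on $Y$, and \eqref{Eq.test} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T.split}, \ref{T.ZFC}, \ref{T.transfer}, and \ref{T.functor}}\label{S.Proofs}

\begin{proof}[Proof of Theorem~\ref{T.split}]
\eqref{1.split} $\Rightarrow$ \eqref{2.split}. Use the Continuum Hypothesis to list $B^\cU$ as $q(\xi)$, for $\xi<\omega_1$. We choose $c(\xi)\in B^\infty$ with $\pi_\cU(c(\xi))=q(\xi)$ so that each of the sets
\[
G_\xi=\Delta\cup\{(c(\eta),q(\eta)):\eta<\xi\},\qquad\xi\leq\omega_1,
\]
converges on $\bbN$. There is nothing to do at $0$ or at limit stages. Given $G_\xi$ with $\xi<\omega_1$, take any $b$ such that $\pi_\cU(b)=q(\xi)$. By Lemma~\ref{L.P}, the set $G_\xi\cup\{(b,q(\xi))\}$ converges on some $X\in\cU$. Lemma~\ref{L.ext} with $Y=\bbN$ provides $c(\xi)$ that agrees with $b$ on $X$ and makes $G_{\xi+1}$ converge on $\bbN$. Since $X\in\cU$, we still have $\pi_\cU(c(\xi))=q(\xi)$.

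By Lemma~\ref{L.graph}, the inverse of $G_{\omega_1}$ is a function $\Theta\colon B^\cU\to B^\infty$ that preserves atomic formulas. These include $d(f(\bar x),y)$ for every function symbol $f$, so $\Theta$ is an embedding. It is the identity on $B$ because $G_{\omega_1}$ includes $\Delta$, and $\pi_\cU\circ\Theta=\id$ by construction.

\eqref{2.split} $\Rightarrow$ \eqref{3.split} is trivial.

\eqref{3.split} $\Rightarrow$ \eqref{1.split}. Let $B$ be $\bbN$ with the unary predicates $P_k=\{m:m\geq k\}$, and let $\Theta$ be a right inverse of $\pi_\cU$. Given $X_k\in\cU$, for $k\in\bbN$, put
\[
b_n=\max\{k\leq n:n\in X_j\text{ for all }j<k\}.
\]
Each set $\{n:b_n\geq k\}$ belongs to $\cU$, so $\pi_\cU(b)$ satisfies every $P_k$. Hence so does $c=\Theta(\pi_\cU(b))$, which means that $c_n\to\infty$. Since $\pi_\cU(c)=\pi_\cU(b)$, the set $X=\{n:b_n=c_n\}$ belongs to $\cU$. For each $k$, all but finitely many $n\in X$ satisfy $b_n>k$ and therefore belong to $X_k$.

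The last assertion of the theorem follows from the existence of P-points.
\end{proof}

We turn to the transfer principle, in which $\cU$ is arbitrary and no additional axioms are assumed. The quadruples below are ordered by coordinatewise inclusion.

\begin{theorem}\label{T.ZFC}
There is a nonempty family $\cF$ of quadruples $(C,D,\pi,\Theta)$ with the following properties.
\begin{enumerate}
\item\label{1.ZFC} $C\subseteq B^\infty$ and $D\subseteq B^\cU$ are separable substructures that include $B$.
\item\label{2.ZFC} $\pi\colon C\to D$ is a surjective homomorphism, $\Theta\colon D\to C$ is an embedding, both are the identity on $B$, and $\pi\circ\Theta=\id_D$.
\item\label{3.ZFC} The union of an increasing sequence in $\cF$ belongs to $\cF$.
\item\label{4.ZFC} For all separable $C_0\subseteq B^\infty$ and $D_0\subseteq B^\cU$, every member of $\cF$ extends to one in which $C$ and $D$ are closed, $C_0\subseteq C$, and $D_0\subseteq D$.
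\end{enumerate}
\end{theorem}

\begin{proof}
Call a pair $(G,H)$ of separable subsets of $B^\infty\times B^\cU$ \emph{admissible} if $\Delta\subseteq H\subseteq G$, the set $H$ converges on $\bbN$, and $G$ converges on some infinite set. Suppose in addition that $G$ and $H$ are substructures with the same range $D$. By Lemma~\ref{L.graph}, $G$ is then the graph of a homomorphism $\pi$ from a substructure $C$ onto $D$, and the inverse of $H$ is an embedding $\Theta\colon D\to C$. Let $\cF$ consist of the quadruples so obtained. It contains the one given by $(\Delta,\Delta)$, and \eqref{1.ZFC} and \eqref{2.ZFC} follow from $\Delta\subseteq H\subseteq G$.

\eqref{3.ZFC} Let $(G,H)$ be the union of an increasing sequence $(G_j,H_j)$. We only have to find an infinite set on which $G$ converges. Take $\bar c$, $\bar p$, and $\delta$ for $G$ as in \eqref{Eq.test}. The finitely many pairs involved in $\delta_m$ lie in a single $G_j$, so $\liminf_n\delta_m^B(\bar c_n)=0$. By \eqref{Eq.partial} we have $\liminf_n\delta(\bar c_n)=0$, and \eqref{Eq.test} gives the required set.

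\eqref{4.ZFC} Let $(G,H)$ be admissible, with $G$ convergent on an infinite set $X$. There are two ways to enlarge it to another admissible pair.

(a) \emph{Any $q\in B^\cU$ can be added to the ranges of both $G$ and $H$.} Lemma~\ref{L.ext}, applied to $G$ and $\emptyset\subseteq X$, gives $b$ such that $G\cup\{(b,q)\}$ converges on $X$. Applied to $H$ and $X\subseteq\bbN$, it changes $b$ outside $X$ so that $H\cup\{(b,q)\}$ converges on $\bbN$. The change does not affect convergence on $X$, so we can add $(b,q)$ to both sets.

(b) \emph{Any $b\in B^\infty$ can be added to the domain of $G$.} Let the pairs $(c(i),p(i))$ form a countable dense subset of $G$, and let $(\varphi_k(\bar x,y))$ be a dense sequence of formulas. By a diagonal argument we may shrink $X$ to an infinite set on which all the limits $r_k=\lim_{n\in X}\varphi_k^B(\bar c_n,b_n)$ exist. With $\theta_m=\max_{k\leq m}|\varphi_k-r_k|$, the convergence of $G$ gives
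\[
\inf_{y\in B^\cU}\theta_m^{B^\cU}(\bar p,y)=\lim_{n\in X}\,\inf_{y\in B}\theta_m^B(\bar c_n,y)\leq\lim_{n\in X}\theta_m^B(\bar c_n,b_n)=0.
\]
By countable saturation some $q\in B^\cU$ satisfies $\varphi_k^{B^\cU}(\bar p,q)=r_k$ for all $k$. Then $G\cup\{(b,q)\}$ converges on $X$ by \eqref{Eq.test}.

Now start from a member of $\cF$ and elements $b\in B^\infty$ and $q'\in B^\cU$. Apply (b) to $b$, obtaining $q$, and then apply (a) to $q$ and to $q'$. The two resulting sets have the same range, and so do the substructures they generate. This gives an extension in $\cF$ with $b\in C$ and $q'\in D$. Repeating this and using \eqref{3.ZFC}, we find an extension in which $C$ and $D$ contain countable dense subsets of $C_0$ and $D_0$.

Finally, replace $G$ and $H$ by their closures. They still form an admissible pair of substructures. Since $\pi$ and $\Theta$ are $1$-Lipschitz and $B^\infty$ and $B^\cU$ are complete, these closures correspond to the continuous extensions of $\pi$ and $\Theta$ to $\overline C$ and $\overline D$. In particular both have range $\overline D$, and we obtain the required member of $\cF$.
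\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.transfer}]
Both $B^\infty$ and $B^\cU$ have cardinality at most $\aleph_1$. By \eqref{3.ZFC} and \eqref{4.ZFC} of Theorem~\ref{T.ZFC}, there is an increasing $\omega_1$-chain in $\cF$ that exhausts both. Its union provides $\Phi$ and $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.functor}]
If $\Psi$ realizes $\alpha$ in $C$ and $h\colon C\to C'$ is a homomorphism that is the identity on $B$, then $h\circ\Psi$ realizes $\alpha$ in $C'$ by functoriality. For \eqref{1.functor} $\Rightarrow$ \eqref{2.functor}, take as $h$ the embedding of $D$ into $B^\infty$ provided by Theorem~\ref{T.ZFC}. For \eqref{2.functor} $\Rightarrow$ \eqref{3.functor}, take $\pi_\cU$. For \eqref{3.functor} $\Rightarrow$ \eqref{2.functor} under the Continuum Hypothesis, take the map $\Theta$ of Theorem~\ref{T.transfer}.

Suppose that $F$ is separably determined and $\Psi$ realizes $\alpha$ in $B^\cU$. Choose a separable $D\in\bbK$ with $B\cup\Psi[A]\subseteq D\subseteq B^\cU$. View $\Psi$ as a map into $D$, and let $\iota\colon B\to D$ be the inclusion. The morphisms $F(\Psi)$ and $F(\iota)\circ\alpha$ become equal in $F(B^\cU)$, hence in $F(D')$ for a separable $D'$. Thus \eqref{1.functor} holds, and so does \eqref{2.functor}.
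\end{proof}

The following example, which is not used in any of the proofs, shows that the last sentence of Theorem~\ref{T.functor} needs some assumption.

\begin{example}\label{Ex.functor}
Let $\bbK$ be the category of strict partial orders and strictly increasing maps, and let $A=B=(\bbN,<)$. By a theorem of Farah and Shelah (\cite[Theorem~C(2)]{FS}), there is a forcing extension in which $B^\cV$ does not embed into $B^\infty$ for any ultrafilter $\cV$. Work in this extension.

Call $P\in\bbK$ \emph{large} if there is a morphism $B^\cV\to P$ for some $\cV$. Such a morphism is an embedding because $B^\cV$ is linearly ordered. Hence $B^\infty$ and $B$ are not large. Let $F(P)$ be the zero group if $P$ is large, and $\bbZ$ otherwise. For a morphism $f\colon P\to Q$, let $F(f)=0$ if $Q$ is large. If $Q$ is not large then neither is $P$, and we let $F(f)=\id_\bbZ$. This defines a functor.

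The morphism $\alpha=0\colon F(A)\to F(B)$ is realized in every $B^\cU$ by the diagonal embedding, since $F(B^\cU)=0$. It is not realized in $B^\infty$, since every $\Psi\colon A\to B^\infty$ has $F(\Psi)=\id_\bbZ\neq0$.
\end{example}

\section{Concluding remarks}\label{S.Concluding}

The right inverse constructed in the proof of Theorem~\ref{T.split} is more than an embedding. It satisfies
\[
\lim_{n\to\infty}\varphi^B(\Theta(\bar p)_n)=\varphi^{B^\cU}(\bar p)
\]
for all formulas $\varphi$. For a discrete $B$, this says that representing sequences can be chosen so that every first-order statement true in $B^\cU$ holds at all but finitely many coordinates.

In that proof the Continuum Hypothesis serves only to keep the sets $G_\xi$ separable until $B^\cU$ is exhausted. Stopping after $\omega$ steps and taking the closure, one obtains a theorem of ZFC: $\cU$ is a P-point if and only if, for every $B$, the map $\pi_\cU$ has a right inverse on each separable substructure of $B^\cU$. By the result of \cite{FS} quoted above, a right inverse on all of $B^\cU$ cannot be had in ZFC.

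Our argument bypasses the description of the theory of $(B^\infty,B^\cU,\pi_\cU)$ given in \cite{Fa}, and it does not reprove it. That description remains the source of other results of \cite{Fa}, such as the representation of $B^\infty$ as an ultrapower and the preservation of elementarity under tensoring with the continuous functions on the Cantor space.

\end{document}
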